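\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbf{f}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Ud}{\dot{\mathbf{U}}}
\newcommand{\Bd}{\dot{\mathbf{B}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wL}{{}^{\omega}\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Structure constants and unimodality]{Structure constants of canonical bases and unimodality properties}
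\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ud$ be a modified quantum group of symmetrizable type. We prove that every structure constant of the multiplication in the canonical basis of $\Ud$ is a structure constant of the multiplication in the negative part of a larger quantum group. Fang and He had proved this in symmetric type when one factor is spherical parabolic. In symmetric type we deduce a strengthening of Lusztig's positivity conjecture: each structure constant is a sum $[n_1]+\dots+[n_k]$ of quantum integers, where the $n_j$ are positive and have the same parity. Conversely, we show that every such sum occurs for some symmetric Cartan datum. We also determine exactly which polynomials occur in the transition matrices of tensor products and in the comultiplication of $\Ud$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Structure constants}
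Let $\bU$ be the quantum group of a Cartan datum $(I,\cdot)$, let $\f\cong\bU^-$ be its negative part, and let $\Ud$ be its modified form. Lusztig \cite{L93} constructed canonical bases $\bB$ of $\f$ and $\Bd$ of $\Ud$. The second is a limit of the canonical bases of the tensor products $\wL_{\la_1}\otimes\Lambda_{\la_2}$ of a lowest and a highest weight module. For symmetric Cartan data he conjectured that the structure constants of $\Bd$ lie in $\NN[v,v^{-1}]$ \cite[Conjecture 25.4.2]{L93}. This is now a theorem of Fang and He.

In this paper we determine which positive polynomials actually occur. The answer involves two sets. With $[n]=(v^n-v^{-n})/(v-v^{-1})$, put
\begin{align*}
\cP&=\NN[v^2,v^{-2}]\ \cup\ v\,\NN[v^2,v^{-2}],\\
\cL&=\{[n_1]+\dots+[n_k];\ k\geqslant0,\ n_j\geqslant1,\ n_1\equiv\dots\equiv n_k \bmod 2\}.
\end{align*}
Thus $\cL$ consists of the $\sum_jc_jv^j\in\cP$ which are symmetric and unimodal, in the sense that $c_{-j}=c_j\geqslant c_{j+2}$ for all $j\geqslant0$.

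\subsection{Previous works}
Positivity of the multiplication was proved by Webster \cite{W} in simply laced finite type. In affine type $A$, Fu and Shoji \cite{FS} identified the structure constants of $\Ud$ with those of half of a larger quantum group.

For an arbitrary symmetric Cartan datum, Fang and He \cite{FH1} introduced the thickening realization, building on Li \cite{Li} and Fang--Lan \cite{FL}. They identified the entries of the transition matrix of $\wL_{\la_1}\otimes\Lambda_{\la_2}$ with structure constants of the comultiplication in a larger algebra $\f$, and deduced that they are positive. They also identified the coefficients of a product $\dot b\dot b'$ with structure constants of the multiplication in a larger $\f$, provided that $\dot b$ is \emph{spherical parabolic}. This means that either the $E_i$ or the $F_i$ involved in $\dot b$ belong to a subdiagram of finite type. In \cite{FH2} they proved positivity of the comultiplication of $\Ud$. In \cite{FH3} they proved positivity of all products, by identifying their coefficients with structure constants of a \emph{comultiplication}. That identification does not by itself give unimodality: we shall see that every element of $\cP$ occurs in a comultiplication.

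Two theorems on Hecke algebras are models for our results. Elias and Williamson \cite{EW} proved that the structure constants of the Kazhdan--Lusztig basis are unimodal. Polo \cite{P} proved that every polynomial in $1+q\NN[q]$ is a Kazhdan--Lusztig polynomial.

\subsection{Main result}
Let $\hat I=I\sqcup I'\sqcup I''$ be obtained from $I$ by joining two new vertices $i',i''$ to each vertex $i$, each by a simple edge. Let $\f_{\hat I}$ be the corresponding algebra and $\bB_{\hat I}$ its canonical basis. Our first result removes both hypotheses, ``spherical parabolic'' and ``symmetric'', from \cite[Theorem 0.2]{FH1}.

\begin{theorem}[\textbf{Theorem \ref{thm:product}}]\label{A}
Let $(I,\cdot)$ be any Cartan datum and let $\dot b,\dot b'\in\Bd$. There are $\beta,\gamma\in\bB_{\hat I}$ such that the nonzero coefficients of $\dot b\dot b'$ in the basis $\Bd$ occur, term for term, among the coefficients of $\beta\gamma$ in the basis $\bB_{\hat I}$.
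\end{theorem}

In symmetric type the product in $\f_{\hat I}$ is a direct image under a projective map. So Theorem \ref{A} makes the relative hard Lefschetz theorem available for $\Ud$.

\begin{theorem}[\textbf{Theorem \ref{thm:unimodal}}]\label{B}
Let $(I,\cdot)$ be symmetric and let $\dot b\in\Bd$.
\begin{enumerate}
\item (Unimodality of multiplication) For any $\dot b'\in\Bd$, all coefficients of $\dot b\dot b'$ lie in $\cL$.
\item (Unimodality of action) All matrix entries of $\dot b$ in the canonical basis of any tensor product $\wL_{\la_1}\otimes\dots\otimes\wL_{\la_p}\otimes\Lambda_{\la_{p+1}}\otimes\dots\otimes\Lambda_{\la_{p+q}}$ lie in $\cL$.
\end{enumerate}
\end{theorem}

Part (1) contains the positivity theorem of \cite{FH3}, and its proof uses neither \cite{FH2} nor \cite{FH3}. In affine type $A$, or for spherical parabolic $\dot b$, it could also be deduced from the identities of \cite{FS} and \cite{FH1}.

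Our last result shows that Theorem \ref{B} is best possible. It also gives the best possible form of the positivity theorems for the transition matrix and for the comultiplication.

\begin{theorem}[\textbf{Theorem \ref{thm:exact}}]\label{C}
Let $(I,\cdot)$ run over all symmetric Cartan data, each with its simply connected root datum.
\begin{enumerate}
\item (Multiplication) The structure constants of the multiplication in $\Ud$ are exactly the elements of $\cL$.
\item (Transition matrix) The off-diagonal entries of the transition matrices from $\bB(\wL_{\la_1})\otimes\bB(\Lambda_{\la_2})$ to $\bB(\wL_{\la_1}\otimes\Lambda_{\la_2})$ are exactly the elements of $\cP\cap v^{-1}\NN[v^{-1}]$.
\item (Comultiplication) The structure constants of the comultiplication in $\Ud$ are exactly the elements of $\cP$.
\end{enumerate}
\end{theorem}

For example, $v^2+v^{-2}$ and $v+1+v^{-1}$ never occur in a product in symmetric type, whereas $[101]+7$ does. The Cartan datum that we use to realize a given polynomial depends on the polynomial and is in general of indefinite type. We do not know whether type $A$ suffices, as it does in Polo's theorem.

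\subsection{Motivation and strategy}
The thickening map of \cite{FH1} sends $\dot b'$ to an element $\gamma$ of a space $\f\theta'\f$, where $\theta'$ is a monomial in the letters of $I'$. The right copy of $\f$ encodes the $E_i$ in $\dot b'$ and the left copy encodes the $F_i$. We apply the mirror image of this map to $\dot b$, using the letters of $I''$. This gives $\beta\in\f\theta''\f$, in which the $E_i$ are encoded on the left. In the product
\[
(\f\theta''\f)\cdot(\f\theta'\f)=\f\theta''\f\theta'\f
\]
the two groups of $F_i$ meet in the middle. No $E_i$ has to act on a Demazure module, so the spherical hypothesis is not needed. The idea was suggested by the left and right reflections of double Bott--Samelson cells \cite{SW} and by the cyclic symmetry of coinvariants \cite[Chapter 28]{L93}.

For Theorem \ref{C} we construct a monomial $b\in\bB$ in which a letter $\theta_i$ appears $k$ times. Whichever of these $k$ letters is deleted, the result contains one fixed $z\in\bB$ with coefficient $1$. The action of $E_i$ on $b$ then produces a prescribed sum of $k$ quantum integers.

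\subsection{Structure of the paper}
\begin{itemize}
\item \S\ref{s1} collects the facts on canonical bases that we use.
\item \S\ref{s2} gives the thickening realization in the form that we need.
\item \S\ref{s3} proves Theorem \ref{A}, and \S\ref{s4} proves Theorem \ref{B}.
\item \S\ref{s5} constructs the monomial $b$, and \S\ref{s6} proves Theorem \ref{C}.
\end{itemize}

\section{Preliminary}\label{s1}

\subsection{Quantum group}
Our notation is that of \cite{L93}. Let $(I,\cdot)$ be a Cartan datum and $v_i=v^{i\cdot i/2}$. The datum is \emph{symmetric} if $i\cdot i=2$ for all $i$; we do not assume this before \S\ref{s4}. Fix a $Y$-regular root datum, with weight lattice $X$, dominant weights $X^+$ and Weyl group $W$. We write $\zeta(i)=\langle i,\zeta\rangle$. A weight $\la$ is \emph{sufficiently regular} if all $\la(i)$ are sufficiently large. Put $\cA=\ZZ[v,v^{-1}]$ and $\mathbf A=\mathbb Q[[v^{-1}]]\cap\mathbb Q(v)$.

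The comultiplication of $\bU$ satisfies
\[
\Delta(E_i)=E_i\otimes1+\tilde K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes\tilde K_{-i}+1\otimes F_i.
\]
Let $\bU_i$ be the subalgebra generated by $E_i,F_i,\tilde K_{\pm i}$. We denote by $\sigma$ the anti-automorphisms of $\f$, $\bU$ and $\Ud$ which fix $\theta_i,E_i,F_i$ and send $K_y$ to $K_{-y}$ and $1_\zeta$ to $1_{-\zeta}$. For $\la\in X^+$, let $\eta_\la\in\Lambda_\la$ and $\xi_{-\la}\in\wL_\la$ be the highest and lowest weight vectors of the simple integrable modules.

If $(J,\cdot)$ is a Cartan datum containing $(I,\cdot)$, we write $\f_J$ and $\bB_J$ for its algebra and its canonical basis. Then $\f\subset\f_J$ and $\bB=\bB_J\cap\f$.

\subsection{Based maps}
Let $M$ be a vector space with a given basis $\bB(M)$. For $m\in\bB(M)$, let $m^*$ be the \emph{coordinate functional}, which takes the coefficient of $m$. A subspace is \emph{based} if it is spanned by a subset of $\bB(M)$. A linear map $f:M\to N$ is \emph{based} if $f(\bB(M))\subset\bB(N)\sqcup\{0\}$ and $\ker f$ is based. Composites of based maps are based. If $f$ is based and $n\in\bB(N)$, then either $n^*\circ f=0$, or $n^*\circ f=m^*$ for the unique $m\in\bB(M)$ with $f(m)=n$.

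\subsection{Canonical bases}\label{facts}
We use the following results.
\begin{enumerate}
\item[(a)] The bases $\bB$ and $\bB(\Lambda_\la)$ are orthonormal modulo $v^{-1}\mathbf A$ for the standard symmetric forms. A bar-invariant $x\in{}_{\cA}\f$ with $(x,x)\in1+v^{-1}\mathbf A$ lies in $\pm\bB$. We have $\sigma(\bB)=\bB$, and the map $\f\to\Lambda_\la$, $x\mapsto x^-\eta_\la$, is based \cite[14.2.3, 14.4.3, 14.4.11, 19.3.3]{L93}.
\item[(b)] The subspaces $\theta_i^n\f$ are based. The congruence $\theta_i^{(n)}b'\equiv b\bmod\theta_i^{n+1}\f$ defines a bijection $b'\mapsto b$ from $\bB\setminus\theta_i\f$ to $(\bB\cap\theta_i^n\f)\setminus\theta_i^{n+1}\f$ \cite[14.3.2, 14.4.3]{L93}.
\item[(c)] For $\la,\la'\in X^+$, the map $\Ud1_{\la-\la'}\to\wL_{\la'}\otimes\Lambda_\la$, $u\mapsto u(\xi_{-\la'}\otimes\eta_\la)$, is based and surjective. Its kernel is the left ideal generated by the $E_i^{\la'(i)+1}1_{\la-\la'}$ and $F_i^{\la(i)+1}1_{\la-\la'}$. A given element of $\Bd\cap\Ud1_\zeta$ has nonzero image when $\la-\la'=\zeta$ and $\la,\la'$ are sufficiently regular. For $b\in\bB$ we have $b^\pm1_\zeta\in\Bd$ \cite[\S23.3, 25.2.1, 25.2.6]{L93}.
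\item[(d)] We have $\sigma(\Bd)=\Bd$ \cite[Theorem 4.3.2]{K94}.
\item[(e)] For $w\in W$ let $\xi_{-w\la}\in\bB(\wL_\la)$ be the extremal vector. If $s_iw>w$, then $a=(w\la)(i)\geqslant0$, $F_i\xi_{-w\la}=0$ and $\xi_{-s_iw\la}=E_i^{(a)}\xi_{-w\la}$. The map $\f\to\wL_\la$, $x\mapsto x^-\xi_{-w\la}$, is based, and every element of $\bB(\wL_\la)$ lies in its image for some $w$. See \cite[\S3.2]{K93}, \cite[\S8.2]{K94}, and also \cite[Proposition 1.6]{FH1}.
\end{enumerate}

\subsection{Canonical basis of tensor product}
A \emph{based $\f$-module} is a left $\f$-module $M$ with a basis in which the matrices of all $\theta_i^{(n)}$ have bar-invariant entries in $\cA$. It has a bar-involution fixing this basis. One example is $\f_J$ with left multiplication. A based $\bU$-module in the sense of \cite[27.1.2]{L93} and \cite{BW} is another, with $x\in\f$ acting as $x^-$.

Since $\Delta(\bU^-)\subset\bU^-\otimes\bU$, the space $M\otimes\Lambda_\la$ is an $\f$-module. The quasi-$\mathcal R$-matrix $\Theta=\sum_\nu\Theta_\nu$, with $\Theta_\nu\in\bU^-_\nu\otimes\bU^+_\nu$, acts on it. Put $\Psi(m\otimes n)=\Theta(\overline m\otimes\overline n)$. By \cite[Theorem 4.1.2]{L93},
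\[
\Psi(xp)=\overline x\,\Psi(p)\quad(x\in\f,\ p\in M\otimes\Lambda_\la),\qquad \Psi(m\otimes\eta_\la)=\overline m\otimes\eta_\la.
\]
Let $T=\bB(M)\otimes\bB(\Lambda_\la)$ be the pure tensor basis. The next lemma is the construction of \cite[27.3.2]{L93} and \cite{BW} in this setting.

\begin{lemma}\label{lem:tensor}
\begin{enumerate}
\item The vectors $b(m\otimes\eta_\la)$, with $m\in\bB(M)$, $b\in\bB$ and $b^-\eta_\la\ne0$, are $\Psi$-invariant and form an $\cA$-basis of $\cA[T]$.
\item For $m\otimes n\in T$ there is a unique $\Psi$-invariant $m\diamondsuit n\in m\otimes n+v^{-1}\ZZ[v^{-1}][T]$. These elements form a basis $\bB(M\otimes\Lambda_\la)$, and $m\diamondsuit\eta_\la=m\otimes\eta_\la$.
\item If $f:M\to M'$ is a based $\f$-linear map, then so is $f\otimes1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\tr|b|$ the height of $m\otimes b^-\eta_\la$. The difference $b(m\otimes\eta_\la)-m\otimes b^-\eta_\la$ is an $\cA$-combination of elements of $T$ of smaller height. This gives (1). By induction on the height, the difference is also an $\cA$-combination of elements $m'\diamondsuit n'$ already constructed. Subtracting a suitable bar-invariant combination of these from $b(m\otimes\eta_\la)$ gives $m\diamondsuit b^-\eta_\la$. We obtain a $\Psi$-invariant $\ZZ[v^{-1}]$-basis of $\ZZ[v^{-1}][T]$. Hence $0$ is the only $\Psi$-invariant element of $v^{-1}\ZZ[v^{-1}][T]$, and (2) follows. Finally, $f\otimes1$ commutes with $\Psi$. So it sends $m\diamondsuit n$ to $f(m)\diamondsuit n$ if $f(m)\ne0$, and to $0$ otherwise.
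\end{proof}

By a \emph{mixed tensor product} we mean a module
\[
\Lambda(\bla)=\wL_{\la_1}\otimes\dots\otimes\wL_{\la_p}\otimes\Lambda_{\la_{p+1}}\otimes\dots\otimes\Lambda_{\la_{p+q}}\qquad(p,q\geqslant0).
\]
With its canonical basis it is a based $\bU$-module \cite[Theorem 2.9]{BW}. The canonical basis of $\Lambda(\bla)\otimes\Lambda_\la$ is the one given by Lemma \ref{lem:tensor}.

\section{Thickening realization of tensor product}\label{s2}

\subsection{Thickening}
Let $(J,\cdot)$ be a Cartan datum containing $(I,\cdot)$. Define $J^\sharp=J\sqcup\{i^\sharp;\,i\in I\}$ by
\[
i^\sharp\cdot i^\sharp=i\cdot i,\qquad i^\sharp\cdot i=-i\cdot i/2,\qquad i^\sharp\cdot j=0\quad(j\in J^\sharp\setminus\{i,i^\sharp\}).
\]
This is a Cartan datum, and it is symmetric if $J$ is. In particular $\hat I=(I^\sharp)^\sharp$. For $\la\in X^+$ put $\theta_\la=\prod_{i\in I}\theta_{i^\sharp}^{(\la(i))}\in\f_{J^\sharp}$. By \S\ref{facts}(b), applied at each new vertex, $\theta_\la b\in\bB_{J^\sharp}$ for all $b\in\bB_J$.

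In symmetric type the following proposition is due to Li \cite[Theorem 7.17]{Li} and Fang--He \cite[Theorem 3.5]{FH1}. We follow the method of \cite{FH1}. A sign is determined there by positivity, and we use crystals instead.

\begin{proposition}\label{prop:thick}
There is an injective based $\f$-linear map $\psi:\f_J\otimes\Lambda_\la\to\f_{J^\sharp}$ such that $\psi(y\otimes\eta_\la)=\theta_\la y$ for all $y\in\f_J$.
\end{proposition}

\begin{proof}
Write $\eta=\eta_\la$ and give $P=\f_J\otimes\Lambda_\la$ the product form. For $i\in I$, with ${}_ir$ as in \cite[1.2.13]{L93}, put
\[
\epsilon_i={}_ir\otimes\tilde K_{-i}+(v_i-v_i^{-1})\,1\otimes\tilde K_{-i}E_i.
\]
The adjoint of the action of $\theta_i$ is $(1-v_i^{-2})^{-1}\epsilon_i$ on $P$, and $(1-v_i^{-2})^{-1}{}_ir$ on $\f_{J^\sharp}$. The defining relations give $\epsilon_i\theta_j=v^{i\cdot j}\theta_j\epsilon_i+\delta_{ij}$ on $P$, for $i,j\in I$. Hence, for homogeneous $x\in\f$, $y\in\f_J$ and $c=v^{i\cdot|x|}v_i^{-\la(i)}$, we have the parallel formulas
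\begin{align*}
\epsilon_i\bigl(x(y\otimes\eta)\bigr)&={}_ir(x)(y\otimes\eta)+c\,x({}_ir(y)\otimes\eta),\\
{}_ir(x\theta_\la y)&={}_ir(x)\theta_\la y+c\,x\theta_\la\,{}_ir(y).
\end{align*}
We claim that
\begin{equation}\label{isom}
(x\theta_\la y,\,x'\theta_\la y')=(\theta_\la,\theta_\la)\bigl(x(y\otimes\eta),\,x'(y'\otimes\eta)\bigr)\qquad(x,x'\in\f,\ y,y'\in\f_J).
\end{equation}
For $x=x'=1$ the left side is $(\theta_\la\otimes y,r(\theta_\la y'))=(\theta_\la,\theta_\la)(y,y')$, as required. The general case follows by induction on $\tr|x|+\tr|x'|$. By symmetry we may assume $x=\theta_ix_1$; we move $\theta_i$ to the other side and use the two formulas above.

By Lemma \ref{lem:tensor}(1) the vectors $x(y\otimes\eta)$ span $P$. Both forms in \eqref{isom} have almost orthonormal bases, so neither has a nonzero isotropic vector. Hence $\psi(x(y\otimes\eta))=x\theta_\la y$ is a well defined injective map. Let $p=b\diamondsuit n\in\bB(P)$. By Lemma \ref{lem:tensor}(1), $\psi(p)$ is integral and bar-invariant. By \eqref{isom} its norm is in $1+v^{-1}\mathbf A$. Thus $\psi(p)\in\pm\bB_{J^\sharp}$.

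To find the sign, choose a dominant weight $\tilde\mu$ for $J^\sharp$ with $\psi(p)^-\eta_{\tilde\mu}\ne0$, and let $\mu$ be its restriction to $J$. Regard $\f_{J^\sharp}$ and $\f_J$ as the Verma modules of highest weights $\tilde\mu$ and $\mu$. For $i\in I$, the map $\psi$ commutes with $F_i$ and $\tilde K_i$. It commutes with $E_i$ on $\f_J\otimes\eta$, because $E_i$ commutes with $\theta_\la^-$. By the commutation relations it then commutes with $E_i$ on all of $P$. For $j\in J$ it maps $\f_J\theta_j^{\mu(j)+1}\otimes\Lambda_\la$ into $\f_{J^\sharp}\theta_j^{\mu(j)+1}$. So it induces a map $\Lambda_\mu\otimes\Lambda_\la\to\Lambda_{\tilde\mu}$ which is $\bU_i$-linear for all $i\in I$.

The induced map preserves the crystal lattices, since $\psi(\bB(P))\subset\pm\bB_{J^\sharp}$, and it commutes with the Kashiwara operators $\tilde e_i,\tilde f_i$ for $i\in I$. By the tensor product rule \cite[Theorem 20.2.2]{L93}, $\tilde e_i(m\otimes n')\ne0$ whenever $\tilde e_in'\neq0$. So in the crystal we can write
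\[
b^-\eta_\mu\otimes n=\tilde f_{i_1}\cdots\tilde f_{i_s}(b'^-\eta_\mu\otimes\eta),\qquad i_1,\dots,i_s\in I,\ b'\in\bB_J.
\]
Thus $\psi(p)^-\eta_{\tilde\mu}$ is congruent to $\tilde f_{i_1}\cdots\tilde f_{i_s}((\theta_\la b')^-\eta_{\tilde\mu})$ modulo $v^{-1}$ times the lattice. Since $\theta_\la b'\in\bB_{J^\sharp}$, the sign is $+$.
\end{proof}

\subsection{Realization of based modules}
We say that a based $\f$-module $M$ is \emph{realized in $J$} if each element of $\bB(M)$ lies in the image of some based $\f$-linear map $\alpha:R\to M$, where $R$ is a based $\f$-submodule of $\f_J$. By \S\ref{facts}(e), $\wL_\la$ is realized in $I$.

\begin{corollary}\label{cor:realize}
For $\alpha:R\to M$ as above, the subspace $\f\theta_\la R$ of $\f_{J^\sharp}$ is based, and there is a based $\f$-linear map
\[
\alpha_\la:\f\theta_\la R\to M\otimes\Lambda_\la,\qquad x\theta_\la y\mapsto x(\alpha(y)\otimes\eta_\la).
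\]
Its image contains $m\diamondsuit n$ whenever $m\in\alpha(R)$. In particular, if $M$ is realized in $J$, then $M\otimes\Lambda_\la$ is realized in $J^\sharp$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:tensor}(3), the subspace $R\otimes\Lambda_\la\subset\f_J\otimes\Lambda_\la$ and the map $\alpha\otimes1$ are based. Take $\alpha_\la=(\alpha\otimes1)\circ\psi^{-1}$.
\end{proof}

\section{Structure constant of multiplication}\label{s3}

\subsection{Extremal coordinate functionals}
The following property of dual canonical bases is well known for finite-dimensional modules.

\begin{lemma}\label{lem:sl2}
Let $N$ be a mixed tensor product and $i\in I$. Let $n\in\bB(N)$ have weight $\zeta$ with $a=\zeta(i)\geqslant0$, and suppose $n\notin F_iN$. Then
\[
n^*\circ F_i=0,\qquad n^*\circ E_i^{a+1}=0,\qquad n^*\circ E_i^{(a)}=n'^*\ \text{ for some }n'\in\bB(N).
\]
\end{lemma}

\begin{proof}
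Define the depth of a basis element $b^-\eta$ or $b^+\xi$ of a tensor factor to be the number of letters other than $i$ in $|b|$. The depth of a pure tensor is the sum of the depths of its factors. Let $N_s$ be the span of the pure tensors of depth at most $s$. It is a $\bU_i$-submodule, and it is finite-dimensional because the factors are integrable.

The module $N$ is built by successively adjoining a highest weight factor on the right or a lowest weight factor on the left. At each step, $\Theta_\nu$ lowers the depth of the new factor by some number $h$, and raises the total depth of the other factors by at most $h$. Hence $N_s$ is $\Psi$-stable. The triangular construction of the canonical basis can therefore be carried out inside $N_s$, so $N_s$ is based. Thus $N$ is an increasing union of finite-dimensional based $\bU_i$-modules.

Let $N[\geqslant a]$ and $N[>a]$ be the sums of the simple $\bU_i$-submodules with highest weight $\geqslant a$ and $>a$. Apply \cite[Propositions 27.1.7, 27.1.8]{L93} to each $N_s$. We find that these two subspaces are based, and that their quotient is a direct sum of copies of the simple module of highest weight $a$, each with its canonical basis.

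A vector of $i$-weight $a$ lies in $F_iN$ if and only if it lies in $N[>a]$. So $n\notin N[>a]$, and $n^*$ vanishes on $N[>a]$. This gives the first two assertions. All vectors of $i$-weight $\pm a$ lie in $N[\geqslant a]$, and in the quotient $E_i^{(a)}$ maps the basis elements of $i$-weight $-a$ bijectively to those of $i$-weight $a$. This gives the third.
\end{proof}

For a $\bU$-module $M$, we let $\bU$ act on the dual space $M^*$ by $u\cdot f=f\circ\sigma(u)$.

\begin{lemma}\label{lem:dual}
Let $M$ be a mixed tensor product and let $m'\in\bB(M)$ have weight $\mu$. Let $\la\in X^+$ be sufficiently regular, and put $\la'=\la+\mu$ and $N=M\otimes\Lambda_\la$.
\begin{enumerate}
\item There are $\bU$-linear maps $\Phi:\wL_{\la'}\to N^*$ and $\Gamma:\wL_{\la'}\otimes\Lambda_\la\to M^*$ with
\[
\Phi(\xi_{-\la'})=(m'\otimes\eta_\la)^*,\qquad\Gamma(\xi_{-\la'}\otimes\eta_\la)=m'^*.
\]
\item For each $w\in W$ we have $\Phi(\xi_{-w\la'})=n_w^*$ for some $n_w\in\bB(N)$.
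\item For $x,y\in\f$ and $m\in M$,
\[
n_w^*\bigl(x^-(y^-m\otimes\eta_\la)\bigr)=\Gamma\bigl(\sigma(y)^-(\sigma(x)^-\xi_{-w\la'}\otimes\eta_\la)\bigr)(m).
\]
\end{enumerate}
Here all coordinate functionals refer to the canonical bases.
\end{lemma}

\begin{proof}
Write $\eta=\eta_\la$ and $\xi=\xi_{-\la'}$. Since $M$ is a direct sum of finite-dimensional $\bU_i$-modules, $\bigcap_lF_i^lM=0$. So we may assume that $\la'\in X^+$ and that $m'\notin F_i^{\la(i)+1}M$ for all $i$.

(1) Fix $i$ and put $l=\la(i)$. We claim that
\begin{equation}\label{image}
m\otimes\eta\in F_iN\iff m\in F_i^{l+1}M.
\end{equation}
As $\bU_i\eta$ is a $\bU_i$-direct summand of $\Lambda_\la$, the left side says that $m\otimes\eta=F_i\sum_{s=0}^lp_s\otimes F_i^s\eta$ for some $p_s\in M$. This equation is equivalent to $m=v_i^{-l}F_ip_0$ and $p_{s-1}=-v_i^{2s-l}F_ip_s$ for $1\leqslant s\leqslant l$. The claim follows.

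Put $\phi=(m'\otimes\eta)^*$. By \eqref{image}, Lemma \ref{lem:sl2} applies to $m'\otimes\eta\in\bB(N)$ for every $i$. So $\phi$ is a vector of weight $-\la'$ killed by all $F_i$ and $E_i^{\la'(i)+1}$. Hence $\Phi$ exists. Since $\bB(M)\otimes\eta\subset\bB(N)$, and $z^+(m\otimes\eta)=z^+m\otimes\eta$ for $z\in\f$, we have
\begin{equation}\label{phi}
\phi\bigl(z^+(m\otimes\eta)\bigr)=m'^*(z^+m).
\end{equation}
By \eqref{phi} and \eqref{image}, $m'^*$ is killed by all $E_i^{\la'(i)+1}$ and $F_i^{\la(i)+1}$. Its weight is $-\mu=\la-\la'$. So $\Gamma$ exists by \S\ref{facts}(c).

(2) We use induction on the length of $w$. Suppose $\Phi(\xi_{-w\la'})=n_w^*$ and $s_iw>w$. Then $n_w$ has weight $w\la'$, and $a=(w\la')(i)\geqslant0$. From $F_i\xi_{-w\la'}=0$ we get $n_w^*\circ F_i=0$, so $n_w\notin F_iN$. By Lemma \ref{lem:sl2}, $\Phi(\xi_{-s_iw\la'})=n_w^*\circ E_i^{(a)}$ is a coordinate functional.

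(3) Choose $z\in\f$ with $\sigma(x)^-\xi_{-w\la'}=\sigma(z)^+\xi$. Applying $\Phi$ gives $n_w^*\circ x^-=\phi\circ z^+$. So the left side equals $m'^*(z^+y^-m)$ by \eqref{phi}. The right side is $\Gamma(\sigma(z^+y^-)(\xi\otimes\eta))(m)$, which is also $m'^*(z^+y^-m)$.
\end{proof}

\subsection{Structure constant}
The \emph{support} of a vector is the set of basis elements which occur in it.

\begin{theorem}\label{thm:action}
Let $M$ be a mixed tensor product which is realized in $J$. Let $\dot b\in\Bd$ and $m\in\bB(M)$. There are $\beta,\gamma\in\bB_{J^\sharp}$ and an injection $\delta$ from the support of $\dot bm$ to $\bB_{J^\sharp}$ such that, for all $m'$ in this support,
\[
m'^*(\dot bm)=\delta(m')^*(\beta\gamma).
\]
\end{theorem}

\begin{proof}
Choose $\alpha:R\to M$ as in \S\ref{s2} and $\gamma\in\bB_J\cap R$ with $\alpha(\gamma)=m$. Let $\dot b\in1_\mu\Ud$. Choose $\la$ so regular that Lemma \ref{lem:dual} holds for all $m'$ in the support, and that $\sigma(\dot b)(\xi_{-\la'}\otimes\eta_\la)\neq0$, where $\la'=\la+\mu$. This vector is a canonical basis element by \S\ref{facts}(c),(d).

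The subset $I\sqcup\{i^\sharp;\,i\in I\}$ of $J^\sharp$ is a copy of $I^\sharp$. By \S\ref{facts}(e) and Corollary \ref{cor:realize}, there is $w\in W$ such that our vector lies in the image of the based map
\[
\vartheta:\f\theta_\la\f\to\wL_{\la'}\otimes\Lambda_\la,\qquad x\theta_\la y\mapsto x^-(y^-\xi_{-w\la'}\otimes\eta_\la).
\]
Both $\f\theta_\la\f$ and $\bB_{J^\sharp}$ are $\sigma$-stable. So there is $\beta\in\bB_{J^\sharp}\cap\f\theta_\la\f$ with
\[
\vartheta(\sigma(\beta))=\sigma(\dot b)(\xi_{-\la'}\otimes\eta_\la).
\]

Write $\beta=\sum_sx_s\theta_\la y_s$. Then $\beta\gamma\in\f\theta_\la R$ and $\alpha_\la(\beta\gamma)=\sum_sx_s^-(y_s^-m\otimes\eta_\la)$. Let $m'$ be in the support of $\dot bm$, and let $\Phi,\Gamma,n_w$ be attached to $m'$ by Lemma \ref{lem:dual}. Part (3) of that lemma gives
\[
n_w^*(\alpha_\la(\beta\gamma))=\Gamma\bigl(\vartheta(\sigma(\beta))\bigr)(m)=\bigl(\sigma(\dot b)\cdot m'^*\bigr)(m)=m'^*(\dot bm).
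\]
This is nonzero and $\alpha_\la$ is based. Hence $n_w^*\circ\alpha_\la=\delta(m')^*$ for a unique $\delta(m')\in\bB_{J^\sharp}\cap\f\theta_\la R$, which proves the identity. Finally $\delta(m')$ determines $n_w$, hence $\Phi$ (as $\wL_{\la'}$ is simple), hence $m'$.
\end{proof}

\begin{theorem}\label{thm:product}
Let $\dot b,\dot b'\in\Bd$. There are $\beta,\gamma\in\bB_{\hat I}$ and an injection $\delta$ from the support of $\dot b\dot b'$ to $\bB_{\hat I}$ such that the coefficient of $\dot b''$ in $\dot b\dot b'$ equals the coefficient of $\delta(\dot b'')$ in $\beta\gamma$.
\end{theorem}

\begin{proof}
Let $\dot b'\in\Ud1_\zeta$. Choose $\la_1,\la_2\in X^+$ with $\la_2-\la_1=\zeta$ such that neither $\dot b'$ nor any element of the support of $\dot b\dot b'$ kills $\xi_{-\la_1}\otimes\eta_{\la_2}$. By \S\ref{facts}(c), the coefficients of $\dot b\dot b'$ are those of $\dot bm$, where $m=\dot b'(\xi_{-\la_1}\otimes\eta_{\la_2})$. By Corollary \ref{cor:realize}, $\wL_{\la_1}\otimes\Lambda_{\la_2}$ is realized in $I^\sharp$. Apply Theorem \ref{thm:action}.
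\end{proof}

\subsection{Example}
In type $A_1$ the datum $\hat I$ has type $A_3$. For $t\geqslant1$ we have
\[
(E_i1_{t-2})(F_i1_t)=F_iE_i1_t+[t]1_t.
\]
Take $\la_1=1$, $\la_2=t+1$ and $\la=1$. Then $\beta=\theta_i^{(t)}\theta_{i''}$, $\gamma=\theta_i\theta_{i'}^{(t+1)}\theta_i$, and
\[
\beta\gamma=\theta_{i''}\theta_i^{(t+2)}\theta_{i'}^{(t+1)}+[t]\,\theta_i^{(t+1)}\theta_{i''}\theta_{i'}^{(t+1)}\theta_i+\theta_{i''}\theta_{i'}\theta_i^{(t+2)}\theta_{i'}^{(t)}.
\]
The first two monomials are $\delta(F_iE_i1_t)$ and $\delta(1_t)$.

\section{Unimodality of structure constants}\label{s4}

From now on all Cartan data are symmetric.

\subsection{The negative part}
The two results of this subsection follow from standard tools, and we include proofs. The first uses a twist of the kind studied in \cite{CFLW}.

\begin{lemma}\label{lem:parity}
The structure constants of the multiplication and of the comultiplication $r$ of $\f$ lie in $\cP$.
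\end{lemma}

\begin{proof}
They lie in $\NN[v,v^{-1}]$ by \cite[Theorem 14.4.13]{L93}. We must show that each of them satisfies $c(-v)=\pm c(v)$. Choose an integral bilinear form $\chi$ on $\ZZ[I]$ with $\chi(i,j)+\chi(j,i)=i\cdot j$. Define an additive map $\tau$ on the free algebra on the $\theta_i$ by
\[
\tau\bigl(c(v)\theta_{i_1}\cdots\theta_{i_s}\bigr)=(-1)^{\sum_{p<q}\chi(i_p,i_q)}c(-v)\,\theta_{i_1}\cdots\theta_{i_s}.
\]
The pairing of two words of length $s$ is $(1-v^{-2})^{-s}$ times a sum over the permutations which carry one word to the other. Each permutation contributes $v^{\sum i_p\cdot i_q}$, where the sum runs over its inversions. It follows that $(\tau x,\tau y)=(x,y)|_{v\mapsto-v}$. So $\tau$ descends to $\f$. It commutes with the bar-involution, fixes each $\theta_i^{(n)}$, and satisfies $\tau(xy)=(-1)^{\chi(|x|,|y|)}\tau(x)\tau(y)$. By \S\ref{facts}(a), $\tau(\bB)\subset\pm\bB$.

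We show that $\tau(b)=\pm b$ for $b\in\bB$, by induction on $\tr|b|$. If $b\ne1$, then by \S\ref{facts}(b) there are $i$, $n\geqslant1$ and $b'\in\bB$ with $b\equiv\theta_i^{(n)}b'\not\equiv0\bmod\theta_i^{n+1}\f$. The subspace $\theta_i^{n+1}\f$ is based and $\tau$-stable. So $\tau(b)\equiv\pm b$ modulo it, and hence $\tau(b)=\pm b$.

The basis $\{b^\vee\}$ of $\f$ dual to $\bB$ under the form then satisfies $\tau(b^\vee)=\pm b^\vee$ as well. The structure constants are $(b_1b_2,b^\vee)$ and $(b,b_1^\vee b_2^\vee)$, so the lemma follows.
\end{proof}

We recall Lusztig's construction \cite{L91}, \cite[Chapters 9, 13]{L93}, working over $\mathbb C$. Choose a quiver with vertex set $I$ and $-i\cdot j$ arrows between $i\ne j$. Let $\mathbf E_V$ be its space of representations on an $I$-graded space $V$ of dimension $\nu$. The elements $b\in\bB$ of degree $\nu$ correspond to certain simple perverse sheaves $P_b$ of geometric origin on $\mathbf E_V$, and $v$ corresponds to the shift.

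\begin{proposition}\label{prop:HL}
The structure constants of the multiplication of $\f$ lie in $\cL$.
\end{proposition}

\begin{proof}
The product $b_1b_2$ is computed from a diagram
\[
\mathbf E_{V_1}\times\mathbf E_{V_2}\xleftarrow{\ p_1\ }\mathbf E'\xrightarrow{\ p_2\ }\mathbf E''\xrightarrow{\ p_3\ }\mathbf E_V.
\]
Here $\mathbf E''$ is the variety of representations together with a subrepresentation of dimension $|b_2|$. So $p_3$ is projective. The maps $p_1,p_2$ are smooth and surjective with connected fibres. There is a simple perverse sheaf $K$ of geometric origin on $\mathbf E''$ such that $p_2^*K$ is a shift of $p_1^*(P_{b_1}\boxtimes P_{b_2})$, and $b_1b_2$ is the class of $p_{3*}K$.

Let $c_j$ be the multiplicity of $P_b$ in ${}^pH^j(p_{3*}K)$. By the relative hard Lefschetz theorem \cite[Th\'eor\`eme 6.2.10]{BBD}, the $j$-th power of a relatively ample class gives an isomorphism ${}^pH^{-j}(p_{3*}K)\to{}^pH^j(p_{3*}K)$ for $j\geqslant0$. Hence $c_{-j}=c_j\geqslant c_{j+2}$. The coefficient of $b$ in $b_1b_2$ is therefore $\sum_{j\geqslant0}(c_j-c_{j+2})[j+1]$. It lies in $\cL$ by Lemma \ref{lem:parity}.
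\end{proof}

\subsection{Unimodality of multiplication and action}

\begin{theorem}\label{thm:unimodal}
Let $\dot b\in\Bd$. The coefficients of $\dot b\dot b'$, for any $\dot b'\in\Bd$, lie in $\cL$. So do the matrix entries of $\dot b$ in the canonical basis of any mixed tensor product.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:product} and Proposition \ref{prop:HL}, since $\hat I$ is symmetric.

For the second, it suffices by Theorem \ref{thm:action} to realize $\Lambda(\bla)$ in a symmetric datum. By \cite[Proposition 6.2 and the proof of Theorem 6.3]{FH1}, the based module $\wL_{\la_1}\otimes\dots\otimes\wL_{\la_p}$ is isomorphic to a based $\bU$-submodule of a simple lowest weight module for some symmetric datum $J\supset I$. Its preimages under the maps of \S\ref{facts}(e), taken for $J$, realize it in $J$. Now apply Corollary \ref{cor:realize} once for each highest weight factor.
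\end{proof}

\section{A family of tight monomials}\label{s5}

\subsection{The monomials}
Fix $k\geqslant2$ and positive integers $a_1,\dots,a_{k-1}$. In this section $l$ runs from $1$ to $k-1$. Put
\[
d=(k-1)\sum_la_l-\binom{k-1}2,\qquad D=k(d+1)-1,
\]
so that $0<d<D$. Consider the quiver with vertices $i,o,u_l,t_l$ whose arrows are listed in the first two columns of the following table. The other two columns are explained below.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{arrow}&\text{number of arrows}&\text{stability condition}&\text{equations per arrow}\\ \hline
u_l\to o&1&x(U_l)\subset L&D\\
o\to t_l&D&x(L)\subset H_l&1\\
o\to i&d+1&x(L)=0&\dim V_i\\
u_l\to i&a_l&x(U_l)\subset S_l&\dim V_i/S_l\\
i\to t_l&a_l&x(S_l)\subset H_l&\dim S_l
\end{array}
\end{equation}
In the algebra $\f$ of this quiver, define
\begin{align*}
b&=\Bigl(\prod_l\theta_{u_l}^{(D)}\Bigr)\theta_o^{(D)}\cdot\theta_i(\theta_{t_1}\theta_{u_1})\,\theta_i(\theta_{t_2}\theta_{u_2})\cdots\theta_i(\theta_{t_{k-1}}\theta_{u_{k-1}})\,\theta_i\cdot\theta_o\prod_l\theta_{t_l}^{(D)},\\
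z&=\Bigl(\prod_l\theta_{u_l}^{(D+1)}\Bigr)\theta_o^{(D+1)}\theta_i^{(k-1)}\prod_l\theta_{t_l}^{(D+1)}.
\end{align*}
For $1\leqslant j\leqslant k$, let $b_j$ be obtained from $b$ by deleting the $j$-th letter $\theta_i$, counted from the left.

Recall the geometric meaning of a monomial $\theta_{j_1}^{(c_1)}\cdots\theta_{j_s}^{(c_s)}$ \cite[Chapters 9, 13]{L93}. Let $\cF$ be the variety of graded flags $V=V^0\supset\dots\supset V^s=0$ with $V^{p-1}/V^p$ of dimension $c_pj_p$. Let $\tilde\cF\subset\mathbf E_V\times\cF$ consist of the pairs $(x,f)$ such that $f$ is $x$-stable. It is a vector bundle over $\cF$. Let $\pi:\tilde\cF\to\mathbf E_V$ be the projection. The monomial is the class of $\pi_*\mathbb C[\dim\tilde\cF]$, and the $P_b$ are the simple perverse sheaves which occur, up to shift, in such complexes. For $z$, every arrow goes from an earlier letter to a later one, so $\tilde\cF=\mathbf E_V$. Hence $z\in\bB$ and $P_z$ is the shifted constant sheaf.

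For $b$ and for $b_j$, the spaces $V_{u_l},V_o,V_{t_l}$ have dimension $D+1$. A point of $\cF$ consists of lines $U_l\subset V_{u_l}$ and $L\subset V_o$, hyperplanes $H_l\subset V_{t_l}$, and a complete flag in $V_i$. Let $S_l\subset V_i$ be the member of this flag which corresponds to the letters $\theta_i$ to the right of $\theta_{t_l}\theta_{u_l}$. For $b$ we have $\dim V_i=k$ and $\dim V_i/S_l=l$. For $b_j$ we have $\dim V_i=k-1$, and $\dim V_i/S_l$ is $l$ if $l<j$ and $l-1$ if $l\geqslant j$. In all cases, the flag is $x$-stable exactly when each arrow satisfies the condition in \eqref{table}. The last column counts the linear equations that this imposes on $x$.

\subsection{Tightness}
A monomial which lies in $\bB$ is called \emph{tight}. We use the smallness criterion of Lusztig \cite{Lt}; see also \cite{R}.

\begin{lemma}\label{lem:tight}
We have $b\in\bB$.
\end{lemma}

\begin{proof}
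It is enough to show that the complement of the diagonal in $\tilde\cF\times_{\mathbf E_V}\tilde\cF$ has dimension less than $\dim\tilde\cF$. Then $\pi$ is small and birational onto its image, so $\pi_*\mathbb C[\dim\tilde\cF]$ is a simple perverse sheaf.

Let $f\ne f'$ be points of $\cF$. Let $w$ be the permutation of $\{1,\dots,k\}$ which gives the relative position of their flags in $V_i$, and put $s_l=\dim S_l/(S_l\cap S_l')$. Let $\varepsilon_0,\varepsilon_l,\varepsilon'_l$ be $1$ if $L\ne L'$, $U_l\ne U'_l$, $H_l\ne H'_l$ respectively, and $0$ otherwise. The pairs with these invariants form a variety of dimension
\[
\dim\cF+\ell(w)+D\Bigl(\varepsilon_0+\sum_l(\varepsilon_l+\varepsilon_l')\Bigr).
\]

We count the equations imposed on $x$ by $f'$ that are independent of those imposed by $f$. For an arrow with condition $x(A)\subset B$, the equations form the space $A\otimes B^\perp$. So the number of new equations is
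\[
\dim(A'\otimes B'^\perp)-\dim\bigl((A\cap A')\otimes(B^\perp\cap B'^\perp)\bigr).
\]
This gives the following counts.
\begin{itemize}
\item The arrow $u_l\to o$ gives at least $D\varepsilon_l$.
\item The arrows $o\to t_l$ together give at least $D\varepsilon'_l$.
\item The arrows $o\to i$ together give $k(d+1)\varepsilon_0=(D+1)\varepsilon_0$.
\item Each arrow $u_l\to i$ gives $s_l$ if $\varepsilon_l=0$ and $l$ if $\varepsilon_l=1$, so at least $\max(s_l,\varepsilon_l)$.
\item Each arrow $i\to t_l$ gives $s_l$ if $\varepsilon'_l=0$ and $k-l$ if $\varepsilon'_l=1$, so at least $\max(s_l,\varepsilon'_l)$.
\end{itemize}
Since $a_l\geqslant1$, the corresponding part of the fibre product has dimension at most $\dim\tilde\cF-c$, where
\[
c=\varepsilon_0+\sum_l\bigl(\max(s_l,\varepsilon_l)+\max(s_l,\varepsilon'_l)\bigr)-\ell(w).
\]
If $w=1$, then one of $\varepsilon_0,\varepsilon_l,\varepsilon_l'$ is nonzero, so $c>0$. Let $w\ne1$. We have $s_l=\#\{p\leqslant l;\,w(p)>l\}$, and so $2\sum_ls_l=\sum_p|w(p)-p|$. By the Diaconis--Graham inequality \cite[Theorem 2]{DG}, this sum is at least $\ell(w)$ plus the least number of transpositions with product $w$. So again $c>0$.
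\end{proof}

\subsection{Deleting a letter}

\begin{lemma}\label{lem:delete}
For each $1\leqslant j\leqslant k$, the coefficient of $z$ in $b_j$ is $1$.
\end{lemma}

\begin{proof}
For $b_j$, the variety $\cF$ is the product of $(\mathbb P^D)^{2k-1}$ and the flag variety of $\mathbb C^{k-1}$. Let $\mathcal E$ be the quotient of the trivial bundle $\mathbf E_V\times\cF$ by $\tilde\cF$. By \eqref{table}, its rank is
\[
2(k-1)D+(k-1)(d+1)+(k-1)\sum_la_l=(2k-1)D+\binom{k-1}2=\dim\cF.
\]
Hence $\dim\tilde\cF=\dim\mathbf E_V$.

We show that $\pi$ is surjective. Each $x\in\mathbf E_V$ defines a section of $\mathcal E$ with zero set $\pi^{-1}(x)$. So it suffices to show that the top Chern class of $\mathcal E$ is nonzero. Put $h=c_1(L^*)$, $p_l=c_1(U_l^*)$, $q_l=c_1(V_{t_l}/H_l)$ and $r_l=\dim V_i/S_l$. Note that $(k-1)(d+1)=D-d$. By \eqref{table}, the top Chern class is $C_1C_2$, where
\begin{align*}
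C_1&=h^{D-d}\prod_l\Bigl(\sum_{s=0}^Dp_l^{D-s}h^s\Bigr)(q_l+h)^D,\\
C_2&=\prod_l\Bigl(\sum_{s=0}^{r_l}c_s(V_i/S_l)\,p_l^{r_l-s}\Bigr)^{a_l}\Bigl(\sum_{s=0}^{k-1-r_l}c_s(S_l^*)\,q_l^{k-1-r_l-s}\Bigr)^{a_l}.
\end{align*}
Every term in the expansion of $C_1C_2$ is a product of Schubert classes, and hence a nonnegative multiple of the class of a point. We exhibit a nonzero term.

Each $r\in\{1,\dots,k-2\}$ equals $r_l$ for some $l$. Choose one such $l$, and take the term $c_r(V_i/S_l)$ from one of the corresponding factors of $C_2$. The product of these $k-2$ classes is the class of a point in the flag variety. Indeed, given general vectors $y_1,\dots,y_{k-2}$, exactly one flag has $y_r$ in its member of codimension $r$ for all $r$. From every other factor of $C_2$ take the term with $s=0$. These terms multiply to $\prod_lp_l^{e_l}q_l^{e'_l}$, where
\[
\sum_l(e_l+e_l')=(k-1)\sum_la_l-\binom{k-1}2=d.
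\]
From $C_1$ take the terms $p_l^{D-e_l}h^{e_l}$ and $\binom D{e'_l}q_l^{D-e'_l}h^{e'_l}$. The total product is a positive multiple of $h^D\prod_lp_l^Dq_l^D$ times the class of a point in the flag variety. This is nonzero.

Thus $\pi$ is surjective and generically finite. Over a dense open subset of $\mathbf E_V$ it is a finite covering, which is connected because $\tilde\cF$ is irreducible. On this subset $\pi_*\mathbb C$ is a local system containing the trivial one exactly once. So $P_z$ occurs in $\pi_*\mathbb C[\dim\tilde\cF]$ exactly once, and with no shift.
\end{proof}

\section{Realization of polynomials}\label{s6}

In this section all root data are simply connected.

\subsection{Tensoring with a lowest weight vector}

\begin{lemma}\label{lem:shift}
Let $\la,\mu\in X^+$ with $g=\mu(i)\geqslant1$, and write $\xi=\xi_{-\mu}$. Let $m\in\bB(\Lambda_\la)$, and write
\[
E_im=\sum_{m'\in\bB(\Lambda_\la)}\sum_{n\geqslant1}c_{m',n}[n]\,m',\qquad c_{m',n}\in\ZZ.
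\]
Then each $\xi\otimes m'$ lies in $\bB(\wL_\mu\otimes\Lambda_\la)$, and
\begin{equation}\label{shift}
E_i(\xi\otimes m)=E_i\xi\diamondsuit m+\sum_{m'}\sum_{n>g}c_{m',n}[n-g]\,\xi\otimes m'.
\end{equation}
If $g=1$, then
\begin{equation}\label{primitive}
E_i\xi\diamondsuit m=E_i\xi\otimes m+\sum_{m'}\sum_{n\geqslant1}c_{m',n}v^{-n}\,\xi\otimes m'.
\end{equation}
\end{lemma}

\begin{proof}
All $F_j$ kill $\xi$, so $\xi\otimes m'$ is $\Psi$-invariant and hence canonical. Subtract the double sum in \eqref{shift} from $E_i(\xi\otimes m)=E_i\xi\otimes m+v^{-g}\xi\otimes E_im$. The result is $\Psi$-invariant. Since $v^{-g}[n]-[n-g]=v^{-n}[g]$, it equals
\[
E_i\xi\otimes m+\sum_{m'}\Bigl(\sum_{n\leqslant g}c_{m',n}v^{-g}[n]+\sum_{n>g}c_{m',n}v^{-n}[g]\Bigr)\xi\otimes m'.
\]
The coefficients in parentheses lie in $v^{-1}\ZZ[v^{-1}]$. So this element is $E_i\xi\diamondsuit m$, and both formulas follow.
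\end{proof}

\subsection{The set of structure constants}

\begin{theorem}\label{thm:exact}
Let $(I,\cdot)$ run over all symmetric Cartan data.
\begin{enumerate}
\item The structure constants of the multiplication in $\Ud$ form the set $\cL$. The same holds for the multiplication in $\f$, and for the matrix entries of the $E_i$ on the modules $\Lambda_\la$.
\item The off-diagonal entries of the transition matrices of the modules $\wL_{\la_1}\otimes\Lambda_{\la_2}$ form the set $\cP\cap v^{-1}\NN[v^{-1}]$.
\item The structure constants of the comultiplication in $\Ud$ form the set $\cP$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that no other polynomials occur. For (1) this is Theorem \ref{thm:unimodal} and Proposition \ref{prop:HL}. The entries in (2) lie in $v^{-1}\ZZ[v^{-1}]$, and they are structure constants of the comultiplication of $\f_{I^\sharp}$ by \cite[Theorem 0.1]{FH1}. The constants in (3) are powers of $v$ times such structure constants by \cite[Theorem 0.1(2)]{FH2}. So Lemma \ref{lem:parity} applies in both cases.

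For the converse, let $n_1\geqslant\dots\geqslant n_k\geqslant1$ have the same parity. If $k\geqslant2$, take the quiver and the elements $b,b_j,z$ of \S\ref{s5} with
\[
a_l=1+(n_l-n_{l+1})/2.
\]
If $k=1$, take type $A_1$ with $b=\theta_i$ and $b_1=z=1$. In either case $b,z\in\bB$, and $z^*(b_j)=1$ for all $j$, by Lemmas \ref{lem:tight} and \ref{lem:delete}. Let $\nu_j$ be the degree of the part of $b$ to the right of its $j$-th letter $\theta_i$. Then $\nu_j-\nu_{j+1}=t_j+u_j+i$, so that
\[
i\cdot(\nu_j-\nu_{j+1})=2-2a_j=n_{j+1}-n_j.
\]
Hence there is an integer $c$ such that
\begin{equation}\label{weights}
\zeta(i)-i\cdot\nu_j=n_j+\zeta(i)+c\qquad\text{for all }\zeta\in X\text{ and all }j.
\end{equation}

(1) Choose $\la\in X^+$ so regular that $b^-\eta_\la\ne0$, $z^-\eta_\la\ne0$ and $g=\la(i)+c\geqslant1$. By the commutation relations and \eqref{weights},
\[
E_ib^-\eta_\la=\sum_j[n_j+g]\,b_j^-\eta_\la.
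\]
The coefficient of $z^-\eta_\la$ in this vector is $\sum_j[n_j+g]$. Choose $\mu\in X^+$ with $\mu(i)=g$, and write $\xi=\xi_{-\mu}$. By \eqref{shift}, in the canonical basis of $\wL_\mu\otimes\Lambda_\la$ we have
\begin{equation}\label{goal}
(\xi\otimes z^-\eta_\la)^*\bigl(E_i(\xi\otimes b^-\eta_\la)\bigr)=[n_1]+\dots+[n_k].
\end{equation}
Now $x^-(\xi\otimes\eta_\la)=\xi\otimes x^-\eta_\la$ for $x\in\f$. Put $\zeta=\la-\mu$. By \S\ref{facts}(c), $\sum_j[n_j]$ is the coefficient of $z^-1_\zeta$ in the product $(E_i1_{\zeta-|b|})(b^-1_\zeta)$. By Theorem \ref{thm:product} it is also a structure constant of $\f_{\hat I}$.

Next we move \eqref{goal} to a highest weight module. Define a based map $\kappa:\Lambda_\mu\to\wL_\mu$ which sends $F_i^{(s)}\eta_\mu$ to $E_i^{(g-s)}\xi$ for $0\leqslant s\leqslant g$, and all other basis elements to $0$. Its kernel is stable under $\bU_i$ and under all $F_j$. Both the quotient by the kernel and the image are the simple $\bU_i$-module of dimension $g+1$, on which the $F_j$ with $j\ne i$ act as $0$. Hence $\kappa$ is $\f$-linear and $\bU_i$-linear. By Lemma \ref{lem:tensor}(3), $\kappa\otimes1$ is based. It commutes with $E_i$, and its image contains $\xi\otimes\Lambda_\la$. So \eqref{goal} is a matrix entry of $E_i$ on $\Lambda_\mu\otimes\Lambda_\la$. This based module is isomorphic to a based $\bU$-submodule of a simple highest weight module for $I^\sharp$, by \cite{Li,FL}; see \cite[Lemma 6.1]{FH1}. This completes the proof of (1).

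(2) By (1), $\sum_j[n_j]$ is a matrix entry of $E_i$ on a simple highest weight module. Apply \eqref{primitive} to this module. We find that $\sum_jv^{-n_j}$ is an entry of a transition matrix. Every nonzero element of $\cP\cap v^{-1}\NN[v^{-1}]$ has this form.

(3) Let $\zeta',\zeta\in X$. By \eqref{weights}, the terms of $\Delta(b^-)(1_{\zeta'}\otimes1_\zeta)$ whose first factor has degree $i$ add up to
\[
\sum_jv^{-n_j-\zeta(i)-c}\,F_i1_{\zeta'}\otimes b_j^-1_\zeta.
\]
So the coefficient of $F_i1_{\zeta'}\otimes z^-1_\zeta$ in the coproduct of $b^-1_{\zeta'+\zeta}\in\Bd$ is $v^{-\zeta(i)-c}\sum_jv^{-n_j}$. The integer $\zeta(i)$ is arbitrary, so every nonzero element of $\cP$ arises in this way.
\end{proof}

\end{document}
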